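\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{proofofclaim}{\noindent\emph{Proof of the Claim}:}{\hfill$\Diamond$\medskip}
\newcommand{\cp}{\mathbin{\square}}

\begin{document}

\title[Coarse geometry of finite vertex-transitive graphs]{Fat minors and the coarse geometry of finite vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fat minor conjecture of Georgakopoulos and Papasoglu is false in general. We prove it for finite vertex-transitive graphs, for every excluded graph and with no restriction on the degree. It follows from a structure theorem: there is an absolute constant $C$ such that every finite connected vertex-transitive graph with no $K$-fat $K_t$ minor is $(C,CK)$-quasi-isometric to a toroidal grid, or $(C,CtK)$-quasi-isometric to a cycle. The order of magnitude $tK$ is optimal. We also solve the finite version of their problem on $k$-planar graphs: a class of finite connected vertex-transitive graphs of bounded degree has bounded local crossing number if and only if its members are uniformly quasi-isometric to toroidal grids.
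\end{abstract}

\maketitle

\section{Introduction}

This paper is about the main conjecture of Georgakopoulos and Papasoglu \cite{GP}, and about how much of it survives in graphs with many symmetries. We begin with the definitions.

\smallskip

Let $K\ge 1$ be an integer. A finite graph $H$ is a \emph{$K$-fat minor} of a graph $G$ if $G$ contains a connected set $M_v$ for each $v\in V(H)$, and a path $P_{uv}$ from $M_u$ to $M_v$ for each $uv\in E(H)$, such that
\begin{enumerate}
\item no internal vertex of a path $P_{uv}$ lies in a set $M_w$, and
\item any two of these sets and paths are at distance at least $K$ in $G$, except for a path $P_{uv}$ and one of its two sets $M_u,M_v$.
\end{enumerate}
We call $H$ an \emph{asymptotic minor} of a graph (or of a class) if for every $K$ it is a $K$-fat minor of this graph (or of some member of the class).

\smallskip

A map $f:X\to Y$ between metric spaces is an \emph{$(M,A)$-quasi-isometry} if every point of $Y$ is within distance $A$ of $f(X)$, and
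\[\tfrac1M\, d_X(x,x')-A\le d_Y(f(x),f(x'))\le M\,d_X(x,x')+A\quad\text{for all }x,x'\in X.\]

\begin{conjecture}[The fat minor conjecture \cite{GP}]\label{conj:fat}
For every finite graph $H$ and every $K$ there are $M,A$ such that every graph with no $K$-fat $H$ minor is $(M,A)$-quasi-isometric to a graph with no $H$ minor.
\end{conjecture}

The conjecture holds for a few graphs $H$, such as $K_4$ \cite{AJKW}, but it was disproved by Davies, Hickingbotham, Illingworth and McCarty \cite{DHIM}. It already fails for the octahedron \cite{ADG}, and it remains false if the target graph is only asked to exclude some larger minor \cite{AD}.

\smallskip

Symmetric graphs are expected to behave better. Georgakopoulos and Papasoglu conjectured that a locally finite vertex-transitive graph excluding an asymptotic minor is quasi-isometric to a planar graph \cite[Conjecture 9.3]{GP}. They also asked whether finite local crossing number leads to the same conclusion \cite[Problem 9.4]{GP}. Esperet and Giocanti \cite{EG} obtained this conclusion for quasi-transitive graphs excluding an ordinary minor. MacManus extended their result to quasi-transitive graphs that are quasi-isometric to a minor-excluded graph \cite{Mac26}, and proved Conjecture 9.3 for finitely presented groups \cite{Mac25}. Mackay, MacManus and Spriano \cite{MMS} solved Problem 9.4 for coarsely simply connected graphs.

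All these statements concern one infinite graph at a time, and the constants of the quasi-isometry may depend on the graph. They say nothing about finite graphs, and do not give the uniform constants required in Conjecture \ref{conj:fat}. In fact, Conjecture \ref{conj:fat} is false for Cayley graphs of free groups (Proposition \ref{prop:free}). This leads to the following question.

\begin{question}\label{q:finite}
What is the structure of finite vertex-transitive graphs excluding a fat minor? Do they satisfy Conjecture \ref{conj:fat}?
\end{question}

We answer both parts, under a weaker symmetry assumption. A graph $G$ \emph{has a $K$-dense orbit} if there is an orbit of $\mathrm{Aut}(G)$ which is within distance $K$ of every vertex. This holds for vertex-transitive graphs, and more generally for connected graphs with at most $K+1$ vertex orbits. A \emph{toroidal grid} is a Cartesian product $C_a\cp C_b$ of two cycles, with $3\le a\le b$.

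\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all integers $K\ge1$ and $t\ge 2$. Let $G$ be a finite connected graph with a $K$-dense orbit and no $K$-fat $K_t$ minor. Then
\begin{enumerate}
\item[(i)] $G$ is $(C,CK)$-quasi-isometric to a toroidal grid, or
\item[(ii)] $G$ is $(C,CtK)$-quasi-isometric to a cycle, and each ball of radius $tK$ in $G$ is covered by at most $Ct^4$ balls of radius $CK$.
\end{enumerate}
\end{theorem}

There is no assumption on the degree or the growth of $G$, and the error in (i) does not depend on $t$.

The error $tK$ in (ii) has the right order of magnitude. Indeed, consider $C_a\cp C_a\cp C_{jK}$, where $j$ is a constant that is large in terms of $C$, and $a\ge jK$. This graph grows cubically up to scale $jK$, so it does not satisfy (i). It is covered by $O((a/K)^2)$ sets of diameter less than $K$, and each of them meets at most one path of a $K$-fat minor. So it has no $K$-fat $K_t$ minor for some $t=O(a/K)$. On the other hand it grows at least quadratically up to scale $a$, so any $(C,A)$-quasi-isometry to a cycle has $A=\Omega(a)$.

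\smallskip

Theorem \ref{thm:main} is a coarse counterpart of a theorem announced by Babai \cite{Bab95}, according to which large connected vertex-transitive graphs excluding an ordinary minor are toroidal or ring-like (see also Thomassen \cite{Tho} for graphs on a fixed surface). It cannot be deduced by passing to a minor-free graph, since the existence of such a graph is the point of Conjecture \ref{conj:fat}. Another close result is due to Benjamini, Finucane and Tessera \cite{BFT}, who proved that the scaling limits of vertex-transitive graphs whose order is polynomial in their diameter are tori.

Our proof uses two consequences of the structure theorem for approximate groups \cite{BGT}, due to Breuillard and Tointon \cite{BT} and to Tessera and Tointon \cite{TT}. They imply that $G$ looks like a torus above any scale at which its growth is subcubic. The main work is to show that each smaller scale multiplies the order of the fat cliques that can be built in $G$.

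\subsection*{Application 1. The fat minor conjecture}

The second part of Question \ref{q:finite} has a positive answer, with an additive error that is linear in $K$.

\begin{theorem}\label{thm:fat}
For every finite graph $H$ there is a constant $M$ such that for every $K\ge 1$, every finite connected graph with a $K$-dense orbit and no $K$-fat $H$ minor is $(M,MK)$-quasi-isometric to a graph with no $H$ minor.
\end{theorem}

In particular, the coarse grid theorem conjectured in \cite{GP} and refuted in \cite{AD} is true for finite vertex-transitive graphs. We also determine all possible sets of asymptotic minors.

\begin{corollary}\label{cor:four}
Let $\mathcal C$ be a non-empty class of finite connected graphs with a bounded number of vertex orbits. Then the set of non-empty asymptotic minors of $\mathcal C$ is one of the following four: $\{K_1\}$, the minors of cycles, the toroidal graphs, or all finite graphs.
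\end{corollary}

For instance, if such a class has $K_8$ as an asymptotic minor, then it has every finite graph as an asymptotic minor.

\subsection*{Application 2. Beyond planarity}

The \emph{local crossing number} of a graph is the least $k$ for which it is \emph{$k$-planar}, that is, can be drawn in the plane so that no edge is crossed more than $k$ times. The tools behind Theorem \ref{thm:main} also give the following.

\begin{theorem}\label{thm:kp}
There is an absolute constant $C$ such that every finite connected vertex-transitive $k$-planar graph is $(C,C(k+1))$-quasi-isometric to a toroidal grid.
\end{theorem}

Combining the two theorems, we obtain the finite forms of Conjecture 9.3 and Problem 9.4 of \cite{GP}, in which the torus necessarily replaces the plane. We do not address the original statements for infinite graphs.

\begin{corollary}\label{cor:kp}
For a class $\mathcal C$ of finite connected vertex-transitive graphs of bounded degree, the following are equivalent.
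\begin{enumerate}
\item $\mathcal C$ has bounded local crossing number.
\item Some finite graph is not an asymptotic minor of $\mathcal C$.
\item For some $M$, every graph of $\mathcal C$ is $(M,M)$-quasi-isometric to a toroidal grid.
\end{enumerate}
\end{corollary}

\section{Preliminaries}

We write $B(x,r)$ for the closed ball of radius $r$ around $x$, and call a shortest path a \emph{geodesic}. Implicit constants in $O(\cdot)$ are absolute, unless a dependence is shown by a subscript. We freely use the fact that compositions and coarse inverses of $(O(1),O(R))$-quasi-isometries are $(O(1),O(R))$-quasi-isometries.

\begin{observation}\label{obs:fat}
Let $G$ be a connected graph.
\begin{enumerate}
\item[(a)] Every minor of a $K$-fat minor of $G$ is a $K$-fat minor of $G$.
\item[(b)] If there is an $(M,A)$-quasi-isometry from $G$ to a graph $G'$ and $K'\ge M(K+2M+3A)$, then every $K'$-fat minor of $G$ is a $K$-fat minor of $G'$.
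\item[(c)] Let $Y$ be a graph without isolated vertices, and obtain $Y'$ by subdividing each edge twice. Let $f:V(Y')\to V(G)$, and for each edge $e=xy$ of $Y'$ let $P_e$ be a path from $f(x)$ to $f(y)$. If $d_G(P_e,P_{e'})\ge K$ for all disjoint edges $e,e'$, then $Y$ is a $K$-fat minor of $G$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), deletions are immediate, and an edge $uv$ is contracted by merging $M_u$, $P_{uv}$ and $M_v$. For (b), take the image of each set and each path, and join the images of adjacent vertices by geodesics. These have length at most $M+A$, so two pieces at distance at least $K'$ give connected sets at distance at least $K'/M-A-2(M+A)\ge K$. For (c), let $M_v$ be the union of the paths $P_e$ with $e$ incident to $v$, and represent each edge of $Y$ by the path of its middle edge in $Y'$. In (b) and (c), it remains to take a minimal path from $M_u$ to $M_v$ inside the set representing $uv$.
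\end{proof}

We use two probabilistic tools (see \cite{AS}). The \emph{Local Lemma} says that finitely many events can all be avoided if each has probability at most $p$ and is mutually independent of all but $D$ of the others, where $3p(D+1)\le1$. \emph{Chernoff's bound} implies that a sum of independent indicator variables with mean at most $x/6$ is at least $x$ with probability at most $2^{-x}$.

\medskip

In the next two statements, $\Gamma$ is a group and $S$ is a finite symmetric generating set containing the identity. It is essential for us that the constants do not depend on $|S|$.

\begin{theorem}[Theorem 1.1 in \cite{BT}]\label{thm:BT}
For every $D\ge1$ there are $n_1$ and $\theta$, depending only on $D$, such that if $|S^{2n+1}|\le D|S^n|$ for some $n\ge n_1$, then $|S^{jm}|\le\theta^j|S^m|$ for all integers $m\ge n$ and $j\ge1$.
\end{theorem}

The second statement is the case $d=2$ of the sharp polynomial-volume theorem of Tessera and Tointon \cite[Section 1.2]{TT}. Their theorem is phrased in terms of Lie progressions of dimension at most $d$. Simply connected nilpotent Lie groups of dimension at most 2 are abelian, so a \emph{progression of dimension at most 2} is a set $P\subseteq\Gamma$ of the following form. There are a finite normal subgroup $F$ of $N=\langle P\rangle$, a homomorphism $\pi:\mathbb Z^2\to N/F$ and integers $L_1,L_2\ge1$, such that $P$ is the union of the cosets $\pi(i,j)$ with $|i|\le L_1$ and $|j|\le L_2$.

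\begin{theorem}[\cite{TT}]\label{thm:TT}
There are $\delta>0$ and positive integers $n_0,\eta$ with the following property. If $|S^n|\le\delta n^3|S|$ for some integer $n\ge n_0$, then there are an integer $1\le r\le n$, a set $X\subseteq \Gamma$ with $|X|\le\eta$, and a progression $P$ of dimension at most 2, such that
\[XP^m\subseteq S^{rm}\subseteq XP^{\eta m}\quad\text{for all integers }m\ge1.\]
\end{theorem}

The constants $\delta$ and $n_0$ are fixed from now on. We need the following metric consequence.

\begin{lemma}\label{lem:flat}
If $\Gamma$ is finite in Theorem \ref{thm:TT}, then $\Gamma$ with the word metric of $T:=S^r$ is $(O(1),O(1))$-quasi-isometric to $\mathbb R^2/\Lambda'$, for some lattice $\Lambda'$.
\end{lemma}

\begin{proof}
As $1\in P$, we have $X\subseteq T$, and so $P^m\subseteq T^{m+1}$. In particular $F\subseteq T^2$. Moreover $\Gamma=XN$, hence $\Gamma=NX^{-1}$, and every element of $\Gamma$ is within distance 1 of $N$.

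Identify $(i,j)\in\mathbb Z^2$ with $(i/L_1,j/L_2)$, so that $\pi$ is defined on a lattice $\Lambda_0$ of $\mathbb R^2$. We equip $\mathbb R^2$ with the supremum norm $\|\cdot\|$, for which $\Lambda_0$ is 1-dense. The kernel $\Lambda$ of $\pi$ is a lattice, since $\Gamma$ is finite. For $x\in\Lambda_0$, let $|x|$ be the least $T$-length of an element of the coset $\pi(x)$. This function is symmetric and subadditive, vanishes on $\Lambda$, and satisfies $|x|\le\|x\|+2$. By the first paragraph, $\Gamma$ is $(1,O(1))$-quasi-isometric to $\Lambda_0/\Lambda$ with the distance $|x-y|$.

Let $E\subseteq\Lambda_0$ consist of one preimage of $gF$ for each $g\in X\cap N$. Then $E$ has at most $\eta$ elements, $|e|\le1$ for all $e\in E$, and for every integer $m\ge1$,
\begin{equation}\label{eq:E}
|x|\le m\quad\Longrightarrow\quad \mathrm{dist}(x,E+\Lambda)\le\eta m.
\end{equation}
Let $e\in E$. By \eqref{eq:E}, two of the points $0,e,\ldots,\eta e$ are within distance $\eta^2$ of the same coset of $\Lambda$. So $je$ is within distance $2\eta^2$ of $\Lambda$ for some $1\le j\le\eta$, and $e$ is within distance $2\eta^2$ of a point $e'\in\frac1{\eta!}\Lambda$. Let $\Lambda'$ be the lattice generated by $\Lambda$ and the points $e'$. Then \eqref{eq:E} gives $\mathrm{dist}(x,\Lambda')\le\eta|x|+O(1)$.

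Conversely, $\Lambda'/\Lambda$ has order at most $(\eta!)^2$, so each point of $\Lambda'$ is the sum of a point of $\Lambda$ and $O(1)$ points $e'$. It is therefore within distance $O(1)$ of some $y\in\Lambda_0$ with $|y|=O(1)$. As $|x|\le|y|+\|x-y\|+2$, we get $|x|\le\mathrm{dist}(x,\Lambda')+O(1)$. The natural map $\Lambda_0/\Lambda\to\mathbb R^2/\Lambda'$ is thus an $(O(1),O(1))$-quasi-isometry.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $G$ be a finite connected graph, let $\Gamma=\mathrm{Aut}(G)$, and let $W$ be an orbit within distance $K$ of every vertex. We set
\[\kappa:=10K\qquad\text{and}\qquad v(r):=|W\cap B(o,r)|,\]
where $o\in W$ is a fixed vertex. The function $v$ does not depend on the choice of $o$. The absence of a fat $K_t$ minor will only be used in the last part of the section.

\subsection*{Growth}

For $R\ge\kappa$, let $S_R:=\{g\in\Gamma: d(o,go)\le R\}$. This set is symmetric and has size $|\Gamma_o|\,v(R)$, where $\Gamma_o$ is the stabilizer of $o$. For every integer $m\ge1$,
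\begin{equation}\label{eq:S}
\{g: d(o,go)\le mR/2\}\subseteq (S_R)^m\subseteq\{g: d(o,go)\le mR\}.
\end{equation}
The second inclusion is the triangle inequality. For the first, cut a geodesic from $o$ to $go$ into $m$ pieces of length at most $\lceil R/2\rceil\le R-2K$, and choose a vertex $g_io$ within distance $K$ of the $i$-th cut point, with $g_0=1$ and $g_m=g$. Then $g_{i-1}^{-1}g_i\in S_R$ for all $i$. In particular, $S_R$ generates $\Gamma$.

\begin{claim}\label{clm:torus}
If $v(nR)\le\delta n^3v(R)$ for some $R\ge\kappa$ and some integer $n\ge n_0$, then $G$ is $(O(1),O(nR))$-quasi-isometric to a toroidal grid.
\end{claim}

\begin{proofofclaim}
By \eqref{eq:S}, Theorem \ref{thm:TT} applies to $S=S_R$. With $T=S^r$, the inclusions \eqref{eq:S} also give
\[d(go,ho)\le rR\cdot d_T(g,h)\le 2d(go,ho)+rR\quad\text{for all }g,h\in\Gamma.\]
Rescaling the torus of Lemma \ref{lem:flat} by $rR\le nR$, we see that $G$ is $(O(1),O(nR))$-quasi-isometric to a flat Euclidean torus. The lattice of this torus has a basis $u,w$ whose angle is between $\pi/3$ and $2\pi/3$. So the torus is $O(1)$-bilipschitz to the product of two circles with the same lengths as $u$ and $w$, which is $(O(1),O(1))$-quasi-isometric to a toroidal grid.
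\end{proofofclaim}

Let $n_1$ and $\theta$ be given by Theorem \ref{thm:BT} for $D=3^5$, and let $L:=\theta^8$. We say that $R\ge\kappa$ is a \emph{doubling scale} if $v(2r)\le Lv(r)$ for all $r\ge R/2$. Any number larger than a doubling scale is a doubling scale.

\begin{claim}\label{clm:doubling}
There is a doubling scale $R_1$ with $v(R_1)\ge c_1(R_1/\kappa)^5v(\kappa)$, where $c_1>0$ is an absolute constant.
\end{claim}

\begin{proofofclaim}
Let $S=S_\kappa$. As $\Gamma$ is finite, there is a least $n$ of the form $3^in_1$, $i\ge0$, such that $|S^{3n}|\le3^5|S^n|$. By minimality $|S^n|\ge(n/n_1)^5|S|$, so $v(n\kappa)\ge(n/n_1)^5v(\kappa)$. Let $r\ge n\kappa$ and $m=\lfloor r/\kappa\rfloor\ge n$. Since $2r\le4m\kappa$, \eqref{eq:S} and Theorem \ref{thm:BT} give
\[|\Gamma_o|\,v(2r)\le|S^{8m}|\le L|S^m|\le L|\Gamma_o|\,v(r).\]
We can thus take $R_1=2n\kappa$ and $c_1=(2n_1)^{-5}$.
\end{proofofclaim}

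We will often use the following \emph{packing bound}. If $R$ is a doubling scale, then a ball of radius $\rho R$ centered in $W$ contains $O_\rho(1)$ points of any subset of $W$ with pairwise distances greater than $R$. Indeed, the balls of radius $R/2$ around these points are disjoint, so there are at most $v((\rho+1)R)/v(R/2)$ of them. It follows that the points of $W$ in such a ball are covered by $O_\rho(1)$ balls of radius $R$ centered in $W$.

\subsection*{Random geodesics}

The next claim uses the classical averaging argument behind the isoperimetric inequalities of \cite{Bab91,CSC}.

\begin{claim}\label{clm:geo}
Let $R$ be a doubling scale, let $K\le r\le R$, and let $p,q\in W$ satisfy $d(p,q)\le R$. Choose $x\in W\cap B(p,R)$ and $y\in W\cap B(q,R)$ independently and uniformly, and then a uniformly random geodesic $P$ from $x$ to $y$. Then for every $z\in W$,
\[\mathbb P\big(d(z,P)\le r\big)=O\Big(\frac Rr\cdot\frac{v(3r)}{v(R)}\Big).\]
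\end{claim}

\begin{proofofclaim}
Write $P_{xy}$ for a uniformly random geodesic from $x$ to $y$, and let
\[\sigma(z):=\sum_{x,y\in W,\ d(x,y)\le3R}\mathbb P\big(d(z,P_{xy})\le r\big).\]
The probability in the claim is at most $\sigma(z)/v(R)^2$. The function $\sigma$ is $\Gamma$-invariant, hence constant on $W$.

A geodesic of length at most $3R$ is covered by at most $3R/r+1$ balls of radius $r$. So its $r$-neighborhood is covered by at most $4R/r$ balls of radius $2r+K\le3r$ centered in $W$. Summing $\sigma$ over $W$, we obtain
\[|W|\,\sigma(z)\le|W|\,v(3R)\cdot\frac{4R}{r}\,v(3r).\]
The claim follows, as $v(3R)\le L^2v(R)$.
\end{proofofclaim}

Let $Y$ be a graph and let $\varphi:V(Y)\to W$ send adjacent vertices to points at distance at most $R$. The \emph{random $R$-perturbation} of $\varphi$ is defined as follows. For each vertex $x$, choose $f(x)$ uniformly in $W\cap B(\varphi(x),R)$. For each edge $e=xy$, choose a uniform real number in $[0,1]$, and use it to select a uniformly random geodesic $P_e$ from $f(x)$ to $f(y)$. All these vertex and edge variables are independent. Note that $P_e\subseteq B(\varphi(x),4R)$, and that the paths of pairwise disjoint edges are mutually independent.

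\subsection*{Layouts}

An \emph{$(R,s,\ell)$-layout} of a finite graph $Y$ consists of a map $\varphi:V(Y)\to W$ and a family of disjoint cliques of $Y$, called \emph{clusters}, satisfying the three conditions below. The edges that are not contained in a cluster are called \emph{wires}.
\begin{itemize}
\item Each cluster has at most $s$ vertices and is sent to a single point. Distinct clusters are sent to points at distance greater than $R$.
\item Each vertex is incident to at most three wires, and to at most two if it lies in a cluster. The ends of a wire are sent to points at distance at most $R$.
\item At most $\ell$ vertices are sent into any ball of radius $R$ centered in $W$.
\end{itemize}

We first show that layouts give fat minors, provided that $v(R)$ is large enough. The idea of combining random paths with Observation \ref{obs:fat}(c) was used for induced minors in \cite{KL}, and a similar approach to fat minors appears in \cite{BLPP}. Here it is localized by means of the Local Lemma.

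\begin{claim}\label{clm:base}
There is an absolute constant $c_0>0$ with the following property. If $R$ is a doubling scale and
\[1\le s^2\le c_0\Big(\frac\kappa R\Big)^2\frac{v(R)}{v(\kappa)},\]
then every graph $Y$ with an $(R,s,s^2)$-layout is a $K$-fat minor of $G$.
\end{claim}

\begin{proofofclaim}
For each cluster $Q$ and each $x\in Q$, attach to $x$ a path with one new vertex $x_y$ for each $y\in Q\setminus\{x\}$. Then replace each edge $xy$ of $Q$ by the edge $x_yy_x$. Finally, give a new neighbor to each isolated vertex. The resulting graph has maximum degree at most 3 and contains $Y$ as a minor. Let $Y'$ be obtained from it by subdividing each edge twice.

Extend $\varphi$ to $Y'$ by sending the vertices attached to $x$ to $\varphi(x)$, and each subdividing vertex to the image of the nearest end of its edge. Adjacent vertices are still sent to points at distance at most $R$. By the packing bound, $O(s^2)$ vertices of $Y'$ are sent into any ball of radius $9R$ centered in $W$.

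Take the random $R$-perturbation of $\varphi$. For disjoint edges $e,e'$ of $Y'$, consider the bad event $d(P_e,P_{e'})<K$. It is impossible unless the images of an end of $e$ and an end of $e'$ are within distance $9R$, and we discard the impossible events. Each edge is then involved in $O(s^2)$ bad events. The bad event of $e,e'$ is mutually independent of those whose two edges are disjoint from $e$ and $e'$, hence of all but $O(s^2)$ bad events.

To bound its probability, condition on $P_{e'}$, which is independent of $P_e$. This path is covered by $O(R/K)$ balls of radius $2K$ centered in $W$. If the bad event occurs, then $P_e$ comes within distance $3K$ of one of the centers. By Claim \ref{clm:geo}, the probability of the bad event is
\[O\Big(\Big(\frac RK\Big)^2\frac{v(9K)}{v(R)}\Big)=O(c_0/s^2).\]
If $c_0$ is small enough, the Local Lemma gives an outcome with no bad event. We conclude by Observation \ref{obs:fat}(a) and (c).
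\end{proofofclaim}

Claim \ref{clm:base} is too weak at large scales: for cubic growth it only allows $s$ of order $\sqrt{R/K}$, while we need $s$ of order $R/K$. The next claim removes this loss by changing the scale one step at a time, in the spirit of the successive refinements of \cite{LMR}.

Suppose that $R\ge\kappa$ and that the ends of an edge have been sent to the ends of a geodesic $P$, both in $W$. To \emph{route} the edge along $P$ at scale $R$, we subdivide it once for each internal vertex of $P$ whose distance from the first vertex is a multiple of $\lceil R/2\rceil$. We send the new vertex to a point of $W$ within distance $K$ of that vertex of $P$. Consecutive vertices are then sent to points at distance at most $\lceil R/2\rceil+2K\le R$. Since $P$ is a geodesic, a ball $B(z,2R)$ receives at most 11 vertices of the subdivided edge, ends included, and it receives none if $d(z,P)>3R$.

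\begin{claim}\label{clm:step}
There is an absolute constant $\beta$ such that for every integer $\lambda\ge12$, the following holds whenever $\alpha$ is large enough in terms of $\lambda$. Let $R$ be a doubling scale with $v(\lambda R)\ge\beta\lambda^2v(R)$, and let $s\ge2$. Then every graph $Y$ with a $(\lambda R,\lambda s,\alpha\lambda s)$-layout is a minor of a graph with an $(R,s,\alpha s)$-layout.
\end{claim}

\begin{proofofclaim}
Let $\varphi$ be the map of the given layout, and write $\ell=\alpha s$. Let $Z$ be a maximal subset of $W$ with pairwise distances greater than $R$. Each ball of radius $R$ centered in $W$ lies in $B(z,2R)$ for some $z\in Z$. We treat the wires first and the clusters next, sending at most $\ell/2$ vertices into each ball $B(z,2R)$ in each of the two stages.

\smallskip
\emph{Wires.} If a vertex is incident to no wire, join it by a wire to a new vertex with the same image. This at most doubles the number of vertices in any ball. The wires form a spanning subgraph of maximum degree at most 3, so they can be partitioned into five matchings. Take the random $\lambda R$-perturbation $(f,(P_e))$ of $\varphi$ on this subgraph.

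Fix $z\in Z$, and say that a wire $e$ \emph{visits} $z$ if $d(z,P_e)\le3R$. This is only possible if $\varphi$ sends both ends of $e$ into $B(z,5\lambda R)$. By the packing bound at scale $\lambda R$, there are $O(\lambda\ell)$ such wires. By Claim \ref{clm:geo}, each of them visits $z$ with probability
\[O\Big(\lambda\,\frac{v(9R)}{v(\lambda R)}\Big)=O\Big(\lambda\,\frac{v(R)}{v(\lambda R)}\Big)=O\Big(\frac1{\beta\lambda}\Big).\]
The expected number of wires visiting $z$ is thus $O(\ell/\beta)$, with an implicit constant that does not depend on $\lambda$. We fix $\beta\ge8L^2$ so that this expectation is at most $\ell/660$.

Call $z$ \emph{bad} if one of the five matchings contains at least $\ell/110$ wires visiting $z$. By Chernoff's bound, this has probability at most $5\cdot2^{-\ell/110}$. The events at two points of $Z$ at distance greater than $10\lambda R$ are determined by disjoint sets of variables. So each event is mutually independent of all but $O_\lambda(1)$ others. As $\ell\ge\alpha$, for $\alpha$ large enough the Local Lemma gives an outcome with no bad point.

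Fix such an outcome, send each vertex $x$ to $f(x)$, and route each wire $e$ along $P_e$ at scale $R$. Each ball $B(z,2R)$ with $z\in Z$ receives at most $11\cdot5\cdot\ell/110=\ell/2$ vertices.

\smallskip
\emph{Clusters.} Let $Q$ be a cluster of $Y$, and let $p$ be its image under $\varphi$. Since $\lambda\ge12$, the balls of radius $R$ around the points of $Z_Q:=Z\cap B(p,\lambda R/3)$ cover $W\cap B(p,\lambda R/4)$. Hence
\[|Z_Q|\ge\frac{v(\lambda R/4)}{v(R)}\ge\frac{\beta\lambda^2}{L^2}\ge8\lambda^2\ge\binom{4\lambda}2.\]
The sets $Z_Q$ are pairwise disjoint, as the images of distinct clusters are more than $\lambda R$ apart.

As $|Q|\le\lambda s\le4\lambda\lfloor s/2\rfloor$, we can split $Q$ into $4\lambda$ possibly empty groups of size at most $s/2$. For each pair of groups, create a new cluster consisting of one new copy of each vertex of the two groups, and send it to its own point of $Z_Q$. Delete the edges of $Q$, which is no longer a cluster. For each $x\in Q$, add a path that starts at $x$ and runs through its $4\lambda-1$ copies, and route its edges along arbitrary geodesics at scale $R$. Any two vertices of $Q$ have copies in a common new cluster, so contracting these paths restores the clique $Q$. The resulting graph thus contains $Y$ as a minor.

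The new clusters have size at most $s$ and lie at distinct points of $Z$. Each vertex of an old cluster gains one wire, and each copy is incident to at most two. So the first two conditions of an $(R,s,\ell)$-layout hold. Finally, for each $Q$ we have created $O_\lambda(s)$ vertices, all sent into $B(p,4\lambda R)$. By the packing bound at scale $\lambda R$, a ball $B(z,2R)$ meets $O(1)$ of these balls. It thus receives $O_\lambda(s)$ further vertices, which is at most $\ell/2$ when $\alpha$ is large enough.
\end{proofofclaim}

\subsection*{End of the proof}

Assume now that $G$ has no $K$-fat $K_t$ minor. We fix three absolute constants, in the following order:
\begin{itemize}
\item an integer $\lambda\ge\max(12,n_0,\beta/\delta)$;
\item a number $\alpha\ge2$ that is large enough in terms of $\lambda$, both for Claim \ref{clm:step} and for Claim \ref{clm:grid} below;
\item an integer $n_2\ge n_0$ with $c_0\delta n_2\ge\alpha^2$ and $c_0c_1n_2^3\ge\alpha^2$.
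\end{itemize}
If $v(n_2\kappa)\le\delta n_2^3v(\kappa)$, then (i) holds by Claim \ref{clm:torus}. So we assume that
\begin{equation}\label{eq:cubic}
v(n_2\kappa)>\delta n_2^3v(\kappa),
\end{equation}
and prove (ii). Call a pair $(R,s)$ \emph{good} if $R$ is a doubling scale, $s\ge2$, and every graph with an $(R,s,\alpha s)$-layout is a $K$-fat minor of $G$.

\begin{claim}\label{clm:good}
There is a good pair $(R,s)$ with $R/s=O(K)$ and $v(\lambda R)\le\delta\lambda^3v(R)$.
\end{claim}

\begin{proofofclaim}
Let $R_0=\max(R_1,n_2\kappa)$, where $R_1$ is given by Claim \ref{clm:doubling}. Write $R_0=r\kappa$, and define $s_0>0$ by $s_0^2=c_0r^{-2}v(R_0)/v(\kappa)$. If $r=n_2$, then \eqref{eq:cubic} gives $s_0^2\ge c_0\delta n_2\ge\alpha^2$. Otherwise $R_0=R_1$, and $s_0^2\ge c_0c_1r^3\ge\alpha^2(r/n_2)^3$. In both cases
\[s_0\ge\alpha r/n_2\ge\alpha.\]
Hence $R_0/s_0=O(K)$ and $\alpha s_0\le s_0^2$, and $(R_0,s_0)$ is good by Claim \ref{clm:base}.

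If $(R,s)$ is good and $v(\lambda R)\ge\beta\lambda^2v(R)$, then $(\lambda R,\lambda s)$ is good, by Claim \ref{clm:step} and Observation \ref{obs:fat}(a). This step preserves the ratio $R/s$. It can only be repeated finitely many times, because $v$ is bounded. We end with a good pair for which $v(\lambda R)<\beta\lambda^2v(R)\le\delta\lambda^3v(R)$.
\end{proofofclaim}

Fix such a pair $(R,s)$. If $t\le s$, then $K_t$ has an $(R,s,\alpha s)$-layout with a single cluster, a contradiction. So $s<t$, and $R=O(tK)$. By Claim \ref{clm:torus}, there is a $(\gamma,\gamma R)$-quasi-isometry $\psi$ from a toroidal grid $C_a\cp C_b$ to $G$, with values in $W$, where $\gamma$ depends only on $\lambda$.

\begin{claim}\label{clm:grid}
We have $a=O(tK)$.
\end{claim}

\begin{proofofclaim}
Let $\mu=\lceil\gamma(\gamma+2)R\rceil$ and $q=\lfloor a/\mu\rfloor$. We may assume that $q\ge1$, as $\mu=O(tK)$. The vertices $(i\mu,j\mu)$ of the toroidal grid, for $1\le i,j\le q$, have pairwise distances at least $\mu$. Their images $p_{i,j}$ under $\psi$ therefore have pairwise distances at least $2R$. Moreover, $p_{i,j}$ is within distance $O_\gamma(R)$ of $p_{i+1,j}$ and $p_{i,j+1}$, when these are defined.

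At each $p_{i,j}$, place a cluster with $\lfloor s/2\rfloor$ \emph{row vertices} and $\lfloor s/2\rfloor$ \emph{column vertices}. Join the row vertices at $p_{i,j}$ to those at $p_{i,j+1}$ by a perfect matching, and do the same with the column vertices at $p_{i,j}$ and $p_{i+1,j}$. Route these edges along geodesics at scale $R$. By the packing bound, each ball of radius $R$ receives $O_\gamma(s)$ vertices. Since $\gamma$ does not depend on $\alpha$, this is at most $\alpha s$ if $\alpha$ was chosen large enough. The graph that we have built is then a $K$-fat minor of $G$.

It contains $m=q\lfloor s/2\rfloor$ row paths and $m$ column paths. These are all disjoint, and each row path is adjacent to each column path. So it contains $K_{m,m}$, and hence $K_m$, as a minor. It follows that $t>m\ge qs/4$. As $t>s$, we conclude that
\[a<(q+1)\mu\le\frac{5t}s\,\mu=O\Big(t\cdot\frac Rs\Big)=O(tK).\]
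\end{proofofclaim}

The projection $C_a\cp C_b\to C_b$ is a $(1,a)$-quasi-isometry, so $G$ is $(O(1),O(tK))$-quasi-isometric to a cycle.

It remains to cover the balls of radius $tK$. The number $R'=\max(R,t\kappa)=O(tK)$ is a doubling scale, and $K_t$ has an $(R',t,t^2)$-layout. Claim \ref{clm:base} thus implies that $t^2>c_0(\kappa/R')^2v(R')/v(\kappa)$, and so $v(2R')=O(t^4)\,v(\kappa)$. Given a vertex $x$, take a maximal subset of $W\cap B(x,(t+1)K)$ with pairwise distances greater than $2\kappa$. The balls of radius $\kappa$ around its points are disjoint, and lie in a ball of radius $2R'$ centered in $W$. So there are $O(t^4)$ points, and the balls of radius $2\kappa+K$ around them cover $B(x,tK)$. This proves (ii), and Theorem \ref{thm:main} follows. \hfill$\Box$

\section{The fat minor conjecture}

We need the following fact.

\begin{observation}\label{obs:grid}
For every toroidal graph $H$ there is $m$ such that $H$ is an $h$-fat minor of $C_a\cp C_b$ whenever $b\ge a\ge3mh$. For every minor $H$ of a cycle there is $m$ such that $H$ is an $h$-fat minor of $C_b$ whenever $b\ge3mh$.
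\end{observation}

\begin{proof}
Every toroidal graph is a minor of $C_m\cp C_m$ for some $m\ge3$ \cite{RS}. In $C_a\cp C_b$, choose $m$ rows with pairwise distances at least $3h$, and similarly $m$ columns. In their union, take the crosses of radius $h$ around the $m^2$ intersection points, and the segments joining consecutive crosses. They show that $C_m\cp C_m$ is an $h$-fat minor, and Observation \ref{obs:fat}(a) applies. The same argument works for cycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fat}]
Let $G$ be as in the statement and let $t=|V(H)|$. Then $t\ge2$ and $G$ has no $K$-fat $K_t$ minor. As $C_b$ is $(1,1)$-quasi-isometric to $C_3\cp C_b$, in both outcomes of Theorem \ref{thm:main} the graph $G$ is $(O(1),O(tK))$-quasi-isometric to a toroidal grid $C_a\cp C_b$. If $H$ is not toroidal, this grid has no $H$ minor and we are done.

If $H$ is toroidal, then Observations \ref{obs:grid} and \ref{obs:fat}(b) imply that $a=O_H(K)$. So $G$ is $(O(1),O_H(K))$-quasi-isometric to $C_b$, and we are done unless $H$ is a minor of a cycle. In this last case the same observations give $b=O_H(K)$. Then $G$ is $(1,O_H(K))$-quasi-isometric to a single vertex, which has no $H$ minor.
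\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
Suppose that some finite graph is not an asymptotic minor of $\mathcal C$. Then for some $t$ and $K$, no member of $\mathcal C$ has a $K$-fat $K_t$ minor. By increasing $K$ we can assume that they all have a $K$-dense orbit. By Theorem \ref{thm:main}, they are quasi-isometric to toroidal grids $C_a\cp C_b$, with uniform constants. By Observation \ref{obs:fat}(b), this family of grids has the same asymptotic minors as $\mathcal C$.

If $a$ is unbounded, these are exactly the toroidal graphs, by Observation \ref{obs:grid}. If $a$ is bounded and $b$ is not, we can replace each grid by $C_b$, and we obtain exactly the minors of cycles. Otherwise the diameters are bounded, and only $K_1$ remains.
\end{proof}

We now show that finiteness cannot be dropped from Theorem \ref{thm:fat}. Albrechtsen, Distel and Georgakopoulos \cite[Theorem 1.1]{ADG} constructed, for every $M$, a finite connected graph $F_M$ with no 3-fat $K_{2,2,2}$ minor, such that every graph that is $(M,M)$-quasi-isometric to $F_M$ has a $K_7$ minor.

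\begin{proposition}\label{prop:free}
For every $M$, some locally finite Cayley graph of a free group has no 3-fat $K_{2,2,2}$ minor and is not $(M,M)$-quasi-isometric to any graph with no $K_{2,2,2}$ minor.
\end{proposition}

\begin{proof}
Let $F=F_{M'}$, with $M'$ large in terms of $M$, and write $V(F)=\{0,\ldots,n\}$. Consider the free group on $x_1,\ldots,x_n$, and set $x_0=1$. For each group element $g$, put a copy of $F$ on $gx_0,\ldots,gx_n$. The union $G$ of these copies is the Cayley graph for the generators $x_i^{-1}x_j$, $ij\in E(F)$. The incidence graph between vertices and copies is a tree, namely the universal cover of the multigraph with two vertices and $n+1$ parallel edges. So each copy is isometric in $G$, and each 2-connected subgraph of $G$ lies in one copy.

If $K_{2,2,2}$ were a 3-fat minor of $G$, we could replace each set $M_v$ by a minimal tree in it containing the ends of its paths. The union of these trees and paths would be 2-connected, so $F$ would have a 3-fat $K_{2,2,2}$ minor, a contradiction.

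Finally, let $f$ be an $(M,M)$-quasi-isometry from $G$ to a graph $G'$. Fix one copy of $F$, and join the images of its adjacent vertices by geodesics of $G'$. Then $f$ is a $(2M,2M)$-quasi-isometry from $F$ to the union of these geodesics. So $G'$ has a $K_7$ minor, and hence a $K_{2,2,2}$ minor.
\end{proof}

\section{Beyond planarity}

We use two known facts on $k$-planar graphs. First, a $k$-planar graph on $n$ vertices has treewidth $O(\sqrt{(k+1)n})$ \cite{DEW}, and so it has a balanced separator of that order. Applying this recursively as in \cite{LT} gives the following.

\begin{lemma}[\cite{DEW,LT}]\label{lem:sep}
For every $p\ge1$, every $k$-planar graph $G$ on $n$ vertices has a set $Z$ of $O(n\sqrt{(k+1)/p})$ vertices such that each component of $G-Z$ has at most $p$ vertices.
\end{lemma}

The second fact concerns the power $H^j$, in which two vertices are adjacent when their distance in $H$ is at most $j$.

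\begin{lemma}[Lemma 12 in \cite{DMW}]\label{lem:power}
If $H$ is a finite planar graph of maximum degree at most $\Delta$, then every subgraph of $H^j$ is $2j(j+1)\Delta^j$-planar.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:kp}]
Let $G$ be as in the statement, with $n\ge2$ vertices. We use the notation of Section 3 with $W=V(G)$ and $K=1$. Let $r\ge1$ be an integer, and let $Z$ be given by Lemma \ref{lem:sep} with $p=v(r)/2$.

For each of the $nv(r)$ ordered pairs $(x,y)$ with $d(x,y)\le r$, choose a uniformly random geodesic from $x$ to $y$. For at least half of the pairs, $x$ and $y$ do not lie in a common component of $G-Z$, and then the geodesic meets $Z$. By vertex-transitivity, the expected number of chosen geodesics through a vertex is the same for all vertices, so it is at most $(r+1)v(r)$. It follows that $|Z|\ge n/(2r+2)$. Comparing with Lemma \ref{lem:sep}, we obtain
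\[v(r)=O\big((k+1)r^2\big)\quad\text{for all }r\ge1.\]
Hence $v(m\kappa)\le\delta m^3\le\delta m^3v(\kappa)$ for some integer $m\ge n_0$ with $m=O(k+1)$. The result now follows from Claim \ref{clm:torus}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kp}]
Theorem \ref{thm:kp} shows that (1) implies (3), and Theorem \ref{thm:main} that (2) implies (3). As $K_8$ is not toroidal, Observation \ref{obs:fat}(b) shows that (3) implies (2).

To see that (3) implies (1), we follow the argument of Esperet and Giocanti \cite[Section 4]{EG}. Let $G$ have degree at most $\Delta$, and let $f$ be an $(M,M)$-quasi-isometry from $G$ to $C_a\cp C_b$, with $M$ an integer. Each fiber of $f$ has diameter at most $M^2$, and so has at most $B=(\Delta+1)^{M^2}$ vertices. A cycle is a subgraph of the square of a path on the same vertices, so $C_a\cp C_b$ is a subgraph of the square of the planar $a\times b$ grid. Let $H$ be obtained from this grid by attaching $B$ leaves to each vertex, and send each $x\in V(G)$ to its own leaf at $f(x)$. Adjacent vertices of $G$ are sent to leaves at distance at most $4M+2$. So $G$ is a subgraph of $H^{4M+2}$, and Lemma \ref{lem:power} bounds its local crossing number in terms of $\Delta$ and $M$.
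\end{proof}

\section{Open problems}

\subsection*{Explicit constants}

The constant $C$ of Theorem \ref{thm:main} is ineffective, because Theorems \ref{thm:BT} and \ref{thm:TT} rely on \cite{BGT}. The other steps of the proof are effective. A topological argument avoiding approximate groups might give an explicit value.

\subsection*{One-ended graphs}

The graphs of Proposition \ref{prop:free} have infinitely many ends, and the construction depends on their cut vertices. This suggests the following question.

\begin{question}
Does Conjecture \ref{conj:fat} hold for one-ended locally finite vertex-transitive graphs, with constants that do not depend on the degree?
\end{question}

\subsection*{Approximate symmetries}

Say that a graph is \emph{$M$-roughly transitive} if any vertex can be sent to any other by an $(M,M)$-quasi-isometry of the graph. Theorem \ref{thm:main} does not extend to such graphs as it stands, since nets in large round spheres give further examples. We do not know whether all examples come from surfaces.

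\begin{question}
Given $M$, $K$ and $t$, are the finite connected $M$-roughly transitive graphs with no $K$-fat $K_t$ minor uniformly quasi-isometric to graphs of bounded genus?
\end{question}

\end{document}
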